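\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d}}

\title{A short proof of the fractional Helly theorem\\ for $k$-flats and fat convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a one-page proof of the following theorem of Jung and P\'alv\"olgyi: if an $\alpha$-fraction of the $(k+2)$-tuples of a finite family of $\rho$-fat convex sets in $\R^d$ have a $k$-transversal, then some $k$-flat meets a $\beta(d,\rho,\alpha)$-fraction of the family. The proof rounds a single affine dependence and then counts. It gives the colorful and spherical variants too, with explicit constants. By a separate argument we also obtain the $(p,k+2)$-theorem for fat convex sets that they conjectured.
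\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$k$-flat} is an affine subspace of dimension $k$. It \emph{hits} the sets that it intersects, and it is a \emph{$k$-transversal} of a family if it hits every member. By Helly's theorem \cite{helly}, the $(d+1)$-tuples of a finite family of convex sets in $\R^d$ decide whether it has a $0$-transversal. The fractional version, due to Katchalski and Liu \cite{KL}, says that if a positive fraction of the $(d+1)$-tuples have a $0$-transversal, then so does a positive fraction of the family. Alon and Kalai \cite{AK} proved the same for $(d-1)$-transversals. For $0<k<d-1$, a construction of Alon, Kalai, Matou\v sek and Meshulam \cite{AKMM} rules out such a theorem, whatever the size of the tuples.

The sets must therefore be restricted. Matou\v sek \cite{matousek} obtained a fractional Helly theorem for sets of bounded description complexity, with tuples of size $(k+1)(d-k)+1$. Jung and P\'alv\"olgyi \cite{JP} showed that for fat convex sets, tuples of size $k+2$ suffice. Write $B(x,r)$ for the closed Euclidean ball with center $x$ and radius $r$. For $\rho\ge1$, a set $K$ is \emph{$\rho$-fat} if
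\[
B(x_K,r_K)\subseteq K\subseteq B(x_K,\rho r_K)
\]
for some point $x_K$ and some $r_K\ge0$, which we treat as given along with $K$. The radii of different sets need not be comparable.

\begin{theorem}[Jung and P\'alv\"olgyi \cite{JP}, with an explicit $\beta$]\label{thm:main}
Let $0\le k\le d$, $\rho\ge1$ and $\alpha\in(0,1]$, and put
\begin{equation}\label{eq:beta}
\beta=\frac{\alpha}{(k+2)(4\rho+1)^{d(k+1)}}.
\end{equation}
Suppose that a finite family $\F$ of $\rho$-fat convex sets in $\R^d$ has at least $\alpha\binom{|\F|}{k+2}$ subfamilies of size $k+2$ with a $k$-transversal. Then some $k$-flat hits at least $\beta|\F|$ members of $\F$.
\end{theorem}

Replacing $k$ by $d$ in \eqref{eq:beta} gives a value that works for all $k$, as in \cite{JP}.

The proof in \cite{JP}, the only earlier one we know of, is an induction on $k$ and $d$. It enlarges the sets, projects them to a sphere around a small member, finds a transversal there, and then undoes the enlargement. Hence even the Euclidean statement depends on a spherical one, and on a series of estimates for neighborhoods and projections of spherical sets.

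Our proof stays in $\R^d$ and treats every $k$ directly. We attach a bounded number of points to each set. Whenever $k+2$ sets have a $k$-transversal, one of them turns out to be hit by a flat spanned by points attached to the other $k+1$, and the theorem follows by counting. The complete proof is in Section~\ref{sec:fh} and relies on no outside result. Section~\ref{sec:sphere} gives the spherical variant, which is now a by-product.

Two of the three steps are familiar. Claim~\ref{cl:points} is the usual way of piercing all larger neighbors of a set, which goes back to Gr\"unbaum \cite{grunbaum} (see also \cite{DJ}); a volume version of it settles the case $k=0$ in \cite{JP}. The final count is the one used for hyperplanes by Alon and Kalai \cite{AK}, and for points in the colorful setting by B\'ar\'any, Fodor, Montejano, Oliveros and P\'or \cite{BFMOP}. The new step is Claim~\ref{cl:round}, which connects the two.

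\medskip

Fractional Helly theorems lead to $(p,q)$-theorems by the method of Alon and Kleitman \cite{AKl}, provided that weak $\varepsilon$-nets exist. For lines and arbitrary convex sets in $\R^3$ they do not, as Cheong, Goaoc and Holmsen \cite{CGH} showed. Jung and P\'alv\"olgyi proved the next statement for balls and conjectured it for fat convex sets, together with the weak $\varepsilon$-net theorem that it needs.

\begin{theorem}\label{thm:pq}
For $0\le k<d$, $p\ge k+2$ and $\rho\ge1$ there is a number $C$ such that every family of compact $\rho$-fat convex sets in $\R^d$ in which any $p$ members include $k+2$ with a $k$-transversal can be hit by at most $C$ $k$-flats.
\end{theorem}

We prove both conjectures in Section~\ref{sec:pq}. That section is an addition, and plays no part in the proof of Theorem~\ref{thm:main}.

\section{Fractional Helly Theorems}\label{sec:fh}

The argument is most natural in the colorful setting. A \emph{colorful selection} from a list of families consists of one member of each. Families may have repeated members, which are counted with multiplicity.

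\begin{theorem}[Colorful version, cf.\ \cite{JP}]\label{thm:color}
Let $d,k,\rho,\alpha,\beta$ be as in Theorem~\ref{thm:main}, and let $\F_1,\dots,\F_{k+2}$ be nonempty finite families of $\rho$-fat convex sets in $\R^d$. If at least an $\alpha$-fraction of the colorful selections have a $k$-transversal, then for some $j$ a single $k$-flat hits at least $\beta|\F_j|$ members of $\F_j$.
\end{theorem}

First we choose the points attached to a set.

\begin{claim}\label{cl:points}
For every $\rho$-fat convex set $K\subseteq\R^d$ there is a set $N(K)$ of at most $(4\rho+1)^d$ points such that every $\rho$-fat convex set $L$ with $L\cap K\ne\emptyset$ and $r_L\ge r_K$ contains a point of $N(K)$.
\end{claim}

\begin{proof}
If $r_K=0$, take $N(K)=K$. Otherwise scale so that $r_K=1$, and let $N(K)$ be a maximal subset of $B(x_K,2\rho)$ with pairwise distances at least $1$. The open balls of radius $1/2$ around its points are disjoint and lie in $B(x_K,2\rho+1/2)$, so $|N(K)|\le(4\rho+1)^d$.

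Shrink $L$ towards a point $y\in K\cap L$ with ratio $1/r_L\le1$. By convexity the image lies in $L$, so $L$ contains a ball $B(c,1)$ with $|c-y|\le\rho$. Then $c\in B(x_K,2\rho)$, and $B(c,1)$ contains a point of $N(K)$ by maximality.
\end{proof}

Fix such a set $N(K)$ for every $K$. In any linear relation between points of fat convex sets, all the points but one can be rounded to these finite sets, while the remaining point absorbs the errors without leaving its own set.

\begin{claim}\label{cl:round}
Let $K_1,\dots,K_n\subseteq\R^d$ be $\rho$-fat convex sets, and suppose that $\sum_i\lambda_iy_i=0$, where $y_i\in K_i$ and the reals $\lambda_i$ are not all zero. Then there are an index $j$ with $\lambda_j\ne0$, a point $z_j\in K_j$, and points $z_i\in N(K_i)$ for $i\ne j$, such that $\sum_i\lambda_iz_i=0$.
\end{claim}

\begin{proof}
Among the indices with $\lambda_j\ne0$, choose one that maximizes $|\lambda_j|r_{K_j}$. We take the indices $i\ne j$ in turn and move $y_i$ into $N(K_i)$. In this step only $y_i$ and $y_j$ change, the relation is preserved, and $y_j$ stays in $K_j$.

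If $\lambda_i=0$, move $y_i$ to any point of $N(K_i)$. Otherwise consider
\[
L=\Bigl\{\,y_i-\frac{\lambda_j}{\lambda_i}(u-y_j) : u\in K_j\Bigr\}.
\]
This is a scaled and possibly reflected copy of $K_j$, so it is convex and $\rho$-fat, with $r_L=|\lambda_j/\lambda_i|\,r_{K_j}\ge r_{K_i}$. It meets $K_i$ at $y_i$. By Claim~\ref{cl:points}, it contains some $z\in N(K_i)$. The corresponding $u\in K_j$ satisfies $\lambda_iz+\lambda_ju=\lambda_iy_i+\lambda_jy_j$, so we can replace $y_i$ by $z$ and $y_j$ by $u$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:color} and \ref{thm:main}]
Put $n_i=|\F_i|$ and $m=(4\rho+1)^d$. A \emph{$j$-frame} is a choice of a set $K_i\in\F_i$ and a point $z_i\in N(K_i)$ for each $i\ne j$. There are at most $m^{k+1}\prod_{i\ne j}n_i$ of them. For each frame, fix a $k$-flat through its $k+1$ points.

Suppose that a colorful selection $K_1,\dots,K_{k+2}$ has a $k$-transversal, and pick points $y_i\in K_i$ on it. Any $k+2$ points of a $k$-flat are affinely dependent, so $\sum_i\lambda_iy_i=0$ and $\sum_i\lambda_i=0$ for some $\lambda_i$ that are not all zero. Apply Claim~\ref{cl:round}. As $\lambda_j\neq0$ and $\sum_i\lambda_i=0$, the point $z_j\in K_j$ is an affine combination of the points $z_i\in N(K_i)$, $i\ne j$. Thus the selection consists of the sets of a $j$-frame and a member of $\F_j$ hit by the flat of that frame.

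Let $b$ be the largest fraction of any one $\F_j$ that is hit by a single $k$-flat. Counting the selections with a $k$-transversal by their frames, we get
\[
\alpha\prod_i n_i\;\le\;\sum_{j=1}^{k+2}\Bigl(m^{k+1}\prod_{i\ne j}n_i\Bigr)\,b\,n_j\;=\;(k+2)\,m^{k+1}\,b\prod_i n_i .
\]
Hence $b\ge\beta$, which is Theorem~\ref{thm:color}.

For Theorem~\ref{thm:main}, take $\F_1=\dots=\F_{k+2}=\F$. At least an $\alpha$-fraction of the selections without a repeated member have a $k$-transversal. So do all the other selections, since they involve at most $k+1$ sets.
\end{proof}

\section{Fat convex sets on the sphere}\label{sec:sphere}

We use the definitions of \cite{JP}. Let $\Sd$ be the unit sphere of $\R^{d+1}$, where $d\ge1$. Its sections by $(k+1)$-dimensional linear subspaces are the \emph{great $k$-spheres}. The \emph{convex} subsets of $\Sd$ are $\Sd$ itself and the sets without antipodal pairs that are closed under taking shortest arcs. A subset is \emph{$\rho$-fat} if it lies between two concentric closed caps of angular radii $r$ and $\rho r$, for some $r$.

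\begin{theorem}[Spherical version, cf.\ \cite{JP}]\label{thm:sphere}
Theorem~\ref{thm:color} holds for $\rho$-fat convex sets in $\Sd$ and great $k$-spheres, with $\beta=\alpha/\bigl((k+2)(8\rho+1)^{(d+1)(k+1)}\bigr)$.
\end{theorem}

\begin{proof}
Let $K\ne\Sd$ be a convex set lying between the caps of radii $r$ and $\rho r$ around $x$. Then $r<\pi/2$, and
\[
\widetilde K=\{tu: t>0,\ u\in K\}\cap B(x,\rho r)
\]
is a convex subset of $\R^{d+1}\setminus\{0\}$ that contains both $K$ and the Euclidean ball $B(x,\sin r)$. Since $\sin r\ge r/2$, it is $2\rho$-fat. Attach to $K$ the at most $(8\rho+1)^{d+1}$ points of $N(\widetilde K)$. To the set $\Sd$ attach one arbitrary point. Define frames as before, and for each frame fix a great $k$-sphere whose linear span contains the $k+1$ points of the frame.

Suppose that a great $k$-sphere contains points $y_i\in K_i$ for $i=1,\dots,k+2$. If some $K_j$ is $\Sd$, then it is hit by the sphere of every $j$-frame. Otherwise apply Claim~\ref{cl:round} to the sets $\widetilde K_i$ and a linear dependence among the $y_i$. It gives a point $z_j\in\widetilde K_j$ in the linear span of points $z_i\in N(\widetilde K_i)$, $i\ne j$, and the sphere of this frame contains $z_j/|z_j|\in K_j$. The count in Section~\ref{sec:fh} now applies with $m=(8\rho+1)^{d+1}$.
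\end{proof}

\section{\texorpdfstring{$(p,k+2)$}{(p,k+2)}-theorems}\label{sec:pq}

We prove Theorem~\ref{thm:pq} in colorful form. As in Section~\ref{sec:fh}, the uncolored statement is the case of equal families.

\begin{theorem}\label{thm:cpq}
For $0\le k<d$, $p\ge k+2$ and $\rho\ge1$ there is a number $C$ with the following property. Let $\F_1,\dots,\F_p$ be families of compact $\rho$-fat convex sets in $\R^d$ such that every colorful selection has $k+2$ entries with a $k$-transversal. Then some $\F_i$ can be hit by at most $C$ $k$-flats.
\end{theorem}

We quote the $\varepsilon$-net theorem for polyhedra with boundedly many facets.

\begin{theorem}[Haussler and Welzl \cite{HW}; see {\cite[Chapter 10]{lectures}}]\label{thm:HW}
For all positive integers $D,q$ and every $\eta>0$ there is an $M$ such that every finite set $P\subseteq\R^D$ with nonnegative weights of sum at most $1$ has a subset $S$ of size at most $M$ with the following property: $S$ meets every intersection of at most $q$ open or closed halfspaces that has weight at least $\eta$.
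\end{theorem}

From it we derive weak $\varepsilon$-nets for flats. The use of a simplex of maximal volume in the proof is the classical device behind Auerbach bases.

\begin{theorem}\label{thm:net}
For $0\le k<d$, $\rho\ge1$ and $\varepsilon>0$ there is a number $W$ with the following property. Given finitely many $k$-flats in $\R^d$ with nonnegative weights of sum $1$, there are at most $W$ $k$-flats that together hit every $\rho$-fat convex set which meets given flats of total weight at least $\varepsilon$.
\end{theorem}

\begin{proof}
Write $\|\cdot\|$ for the maximum norm, and $x_I$ for the restriction of $x\in\R^d$ to a set $I$ of coordinates. Every $k$-flat is the image of an affine map $f\colon\R^k\to\R^d$ such that, for some set $I$ of $k$ coordinates,
\begin{equation}\label{eq:chart}
f(t)_I=t\qquad\text{and}\qquad\|f(t)-f(t')\|\le k\|t-t'\|\qquad\text{for all }t,t'.
\end{equation}
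Indeed, take a $d\times k$ matrix whose columns span the direction of the flat, and let $I$ index a $k\times k$ minor of largest absolute value. By Cramer's rule, the linear part of $f$ then has all its entries in $[-1,1]$.

Sort the given flats into at most $2^d$ classes according to $I$. It suffices to fix one class $P$ and to hit the sets that meet flats of $P$ of total weight at least $\varepsilon/2^d$. We regard the affine maps $\R^k\to\R^d$ as the points of $\R^D$, where $D=d(k+1)$, so that $P\subseteq\R^D$.

\smallskip
\textbf{The flats.} Let $S\subseteq P$ be given by Theorem~\ref{thm:HW} with $q=2d+1$ and $\eta=\varepsilon/(2^d(2D+2))$. Fix a finite set $V\subseteq\R^d$ that meets every Euclidean ball of radius $1/(4d\rho)$ centered in $[-D-1,D+1]^d$. For all $g,g'\in S$, $v\in V$ and $c\in\{1,\dots,d\}$, take a $k$-flat containing the image of the affine map
\begin{equation}\label{eq:flats}
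t\mapsto g(t)+\bigl(g'(t)-g(t)\bigr)_c\,v .
\end{equation}
These are at most $d|V|M^2$ flats. Let $K$ be a $\rho$-fat convex set that meets flats of $P$ of total weight at least $\varepsilon/2^d$. We show that one of the new flats hits $K$.

\smallskip
\textbf{A bounded combination of members of $S$ hits $K$.} Put $R=\rho r_K$, $t_K=(x_K)_I$ and
\[
Q=\{f\in\R^D:\|f(t_K)-x_K\|\le dR\},
\]
an intersection of $2d$ halfspaces. If $f\in P$ and $f(t)\in K$, then $\|t-t_K\|\le R$ by \eqref{eq:chart}, so $\|f(t_K)-x_K\|\le kR+R$ and $f\in Q$. In particular $Q$ has weight at least $\eta$, and $S\cap Q\ne\emptyset$.

Let $s$ be the affine dimension of $S\cap Q$, and let $g_0,\dots,g_s\in S\cap Q$ span a simplex of maximal $s$-dimensional volume. Barycentric coordinates are ratios of signed volumes, so $S\cap Q$ is contained in
\[
Z=\Bigl\{\sum_i\lambda_ig_i:\ \sum_i\lambda_i=1,\ |\lambda_i|\le1\text{ for all }i\Bigr\}.
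\]
This is an intersection of at most $2(D-s)+2(s+1)=2D+2$ halfspaces. Hence $Q\setminus Z$ is a union of at most $2D+2$ intersections of $2d+1$ halfspaces. None of these meets $S$, so $Q\setminus Z$ has weight less than $(2D+2)\eta=\varepsilon/2^d$. It follows that some $f\in P\cap Z$ hits $K$, say at $y=f(t)$.

\smallskip
\textbf{Rounding.} Choose $a$ and $c$ so that $h=(g_a(t)-g_0(t))_c$ has the largest possible absolute value. Since $f\in Z$, we have $\|y-g_0(t)\|\le D|h|$. Since $g_i\in P\cap Q$ and $\|t-t_K\|\le R$, we have $\|g_i(t)-x_K\|\le2dR$ for all $i$, and so $|h|\le4dR$.

If $h=0$, then $g_0(t)=y\in K$, and we use \eqref{eq:flats} with $g=g'=g_0$. Otherwise shrink $K$ towards $y$ with ratio $|h|/(4dR)\le1$. This shows that $K$ contains a ball of radius $|h|/(4d\rho)$ whose center $w$ satisfies $\|w-y\|\le|h|$, and hence $\|w-g_0(t)\|\le(D+1)|h|$. Therefore $(K-g_0(t))/h$ contains some $v\in V$. Then $g_0(t)+hv\in K$, and we use \eqref{eq:flats} with $g=g_0$ and $g'=g_a$.
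\end{proof}

What remains is the Alon--Kleitman argument \cite{AKl}, in the colorful form of~\cite{BFMOP}.

\begin{proof}[Proof of Theorem~\ref{thm:cpq}]
We may assume that the families are nonempty. Suppose first that they are finite, and define $\beta$ by \eqref{eq:beta} with $\alpha=1/\binom{p}{k+2}$. We claim that for some $i$, every rational probability distribution on $\F_i$ admits a $k$-flat hitting members of total probability at least $\beta$. If not, choose a distribution violating this for each $i$, and make it uniform by repeating and omitting members. Every colorful selection has $k+2$ entries with a $k$-transversal. So for some $k+2$ of the families, at least an $\alpha$-fraction of their colorful selections have one. This contradicts Theorem~\ref{thm:color}.

Keep one flat for each subfamily of this $\F_i$ that has a $k$-transversal, and apply the minimax theorem to the resulting finite $0$--$1$ incidence matrix. It gives weights of sum $1$ on these flats such that every member of $\F_i$ meets flats of total weight at least $\beta$. Theorem~\ref{thm:net} with $\varepsilon=\beta$ now provides $C=W$.

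For infinite families, identify $\R^d$ with $\R^d\times\{1\}$ and each $k$-flat with its linear span. The $(k+1)$-dimensional linear subspaces of $\R^{d+1}$ form a compact space $G$. Those that meet a given compact subset of $\R^d\times\{1\}$ form a closed subset of $G$, and each of them is the span of a $k$-flat. By the compactness of $G^C$, a family that cannot be hit by $C$ flats has a finite subfamily that cannot. By the finite case, this does not happen for all the $\F_i$ at once.
\end{proof}

\end{document}
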